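# The number of positive maps in the tomographic criterion of separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tomographic criterion of separability is considered for finite families of maps. The number of maps needed to detect all states which stay entangled under a fixed amount of noise is estimated. For two subsystems of large dimension $d$ this number is shown to be $\exp\Theta(d^4)$. This closes the gap between the exponents $d^3/\log d$ and $d^4$ left by Aubrun and Szarek. The lower bound is shown to persist for maps with output dimension up to $e^{cd}$. For a fixed number of large subsystems with total dimension $n$, the answer $\exp\Theta(n^2)$ is obtained. For $N$ qubits the exponent is found to be $4^N$ up to a factor polynomial in $N$. The main tool is an inequality for block-positive operators whose constant does not depend on the number of subsystems.

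## 1. Introduction

A state of a composite quantum system is separable if its density matrix is a convex combination of product states. Otherwise it is entangled. A positive map of one subsystem keeps separable density matrices nonnegative, so a negative eigenvalue of the image reveals entanglement.

Man'ko, Marmo, Sudarshan and Zaccaria [1] expressed this test through probability distributions. One applies a map $L$ to the state and adds the moduli of the tomographic symbols of the result in a unitary frame $g$. For separable states the sum $F(g,L)$ equals one for all $g$ and $L$. This is a tomographic form of the criteria of [2, 3]; the multipartite case was treated in [4]. It involves a continuum of maps, and [1] does not say how many of them are needed.

Already for two qutrits, no finite family of positive maps detects all entangled states [5, 6]. The quantitative question therefore concerns states which remain entangled after mixing with an equal amount of white noise. Aubrun and Szarek [7] proved that on $\mathbb C^d\otimes\mathbb C^d$ these states require $\exp(cd^3/\log d)$ positive maps, while $\exp(Cd^4)$ suffice. They asked for the correct order. They also asked what happens when the output dimension of the maps is a power of $d$.

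For witnesses applied to random states, the estimate of [8] together with the threshold of [9] gives an exponent of order $d^3$. Both arguments use the largest ball inside the set of separable states. Lower bounds in a different model, that of semidefinite programs with auxiliary variables, are given in [10, 11]. A related count of facets for the stabilizer polytope is made in [12].

Our aim is to find the true order of the number of maps, for two subsystems and for many. Let $\mathcal M$ be this number for $N$ subsystems with total dimension $n$. We prove that
$$
\frac{n^2}{(2N)^{C_0}}\le\log\mathcal M\le n^2\log 10 \tag{1}
$$
with a universal constant $C_0$. The only assumption is that the dimension left after removing the largest subsystem exceeds a universal constant. The upper bound is standard. The lower bound is the new result.

In section 2 we define the tests and recall the upper bound. Operator symbols are introduced in section 3, and a quantizer adapted to a state is built in section 4. Section 5 contains the inequality for block-positive operators, and section 6 the estimates for random matrices. The lower bound is formulated and proved in section 7. Examples are given in section 8 and conclusions in section 9.

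## 2. Separability criterion and robust states

Let $H=\mathbb C^{d_1}\otimes\cdots\otimes\mathbb C^{d_N}$, where $N\ge2$, all $d_j\ge2$, and the last subsystem is the largest. We put
$$
n=d_1\cdots d_N,\qquad d=d_N,\qquad m=n/d .
$$
Separable always means fully separable. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. For a unit vector $x$ we write $P_x=|x\rangle\langle x|$. The letters $c,C$ denote positive universal constants.

### 2.1. Admissible maps

A Hermitian operator $W$ is block-positive if $\langle\psi|W|\psi\rangle\ge0$ for all product vectors $\psi$. A linear map $L$ from Hermitian operators on $H$ to Hermitian $r\times r$ matrices will be called *admissible of size $r$* if $L\tau\ge0$ for all separable states $\tau$. Following [1], for a state $\rho$ we set
$$
F(g,L)=\sum_{i=1}^r\left|\langle i|g^\dagger(L\rho)g|i\rangle\right|,\qquad g\in U(r).
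$$
The map *detects* $\rho$ if $F(g,L)>\operatorname{Tr}L\rho$ for some $g$. This happens exactly when $L\rho$ has a negative eigenvalue. For trace-preserving maps the condition reads $F>1$.

The maps used in [1] are convex combinations of tensor products of positive maps of the subsystems. They are admissible of size $n$, but for $N\ge3$ this class is too small. Indeed, a positive map of a qubit is the sum of a completely positive map and a completely positive map composed with transposition [13]. Hence the entangled three-qubit state of [14], all of whose partial transposes are nonnegative, passes every such test. For this reason we allow all admissible maps.

Let $R\ge2$. We call $\rho$ *$R$-robust* if the state
$$
\frac{\rho+(R-1)\tau}{R} \tag{2}
$$
is entangled for $\tau=\mathbb 1/n$. We call it *strongly $R$-robust* if (2) is entangled for every separable $\tau$ (compare [15]). The states studied in [7] are the 2-robust ones. In (1), $\mathcal M$ is the least number of admissible maps of size at most $n$ which together detect all 2-robust states.

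### 2.2. A finite family of maps

We recall the covering argument, whose conclusion is noted in [7]. Let $K$ be the set of traceless Hermitian $V$ such that $V+\mathbb 1/n$ is block-positive. It is a convex body of dimension $n^2-1$. Its centroid is invariant under local unitary transforms and is therefore zero. For such a body the Milman–Pajor inequality [16] states that $K_0=K\cap(-K)$ has volume at least $2^{-\dim K}\operatorname{vol}K$.

Take a maximal set of points $V_a\in K$ at mutual distances greater than $1/2$ in the norm with unit ball $K_0$. The sets $V_a+K_0/4$ are disjoint and lie in $5K/4$, so there are at most $10^{n^2}$ points. By maximality, the sets $V_a+K/2$ cover $K$. Thus
$$
\min_a\operatorname{Tr}V_a\rho\le\tfrac12\min_{V\in K}\operatorname{Tr}V\rho .
$$
If $\rho$ is 2-robust, the separation theorem gives $V\in K$ with $\operatorname{Tr}V\rho<-2/n$. Then $\operatorname{Tr}W\rho<0$ for one of the operators $W=V_a+\mathbb 1/n$.

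As in [3, 4], write $W=\sum|i\rangle\langle j|\otimes W_{ij}$ with respect to the first subsystem, and put $\Phi(Y)_{ij}=\operatorname{Tr}W_{ji}Y$. The map $\Phi$ is nonnegative on product states, so $L=\mathrm{id}\otimes\Phi$ is admissible of size $d_1^2\le n$. For $\Omega=\sum_i|ii\rangle$ one has $\langle\Omega|L\rho|\Omega\rangle=\operatorname{Tr}W\rho$. This proves the upper bound in (1). A single frame $g$, with first column proportional to $\Omega$, serves all the maps.

## 3. Symbols and scalar products

Consider first one space $\mathbb C^q$, $q\ge2$, with a uniformly distributed unit vector $x$. All averages below follow from
$$
\mathbb E\,P_x^{\otimes\nu}=\frac{1}{q(q+1)\cdots(q+\nu-1)}\sum_{\pi}U_\pi, \tag{3}
$$
where $U_\pi$ runs over the permutations of the $\nu$ copies. The dequantizer $qP_x$ and the quantizer $D_x=(q+1)P_x-\mathbb 1$ (see, e.g., [17]) satisfy, for Hermitian $Y,Y'$,
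$$
\operatorname{Tr}YY'=\mathbb E\left[q\langle x|Y|x\rangle\operatorname{Tr}D_xY'\right]. \tag{4}
$$
They define two Euclidean norms,
$$
|Y|^2=\mathbb E(\operatorname{Tr}D_xY)^2=\frac{q+1}{q}\operatorname{Tr}Y^2-\frac1q(\operatorname{Tr}Y)^2, \tag{5}
$$
$$
|Y|_*^2=q^2\,\mathbb E\langle x|Y|x\rangle^2=\frac{q}{q+1}\left[\operatorname{Tr}Y^2+(\operatorname{Tr}Y)^2\right]. \tag{6}
$$
These norms are dual under the trace pairing. Their scalar products are denoted by $(\cdot,\cdot)$ and $(\cdot,\cdot)_*$. This Euclidean structure was used for volume estimates in [18]. Direct substitution gives
$$
|P_x|=1,\qquad |D_x|_*=q,\qquad (D_x,Y)_*=q\langle x|Y|x\rangle,\qquad \|D_x\|_1=2q-1. \tag{7}
$$

Let $\mathcal E$ be the space of symbols $x\mapsto\langle x|Y|x\rangle$. For traceless $Y$, formula (3) yields
$$
\mathbb E\langle x|Y|x\rangle^4=\frac{3(\operatorname{Tr}Y^2)^2+6\operatorname{Tr}Y^4}{q(q+1)(q+2)(q+3)}\le9\left(\mathbb E\langle x|Y|x\rangle^2\right)^2 .
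$$
Separating the mean value, we obtain for every $f\in\mathcal E$
$$
\|f-\mathbb Ef\|_{L_4}\le\sqrt3\,\|f-\mathbb Ef\|_{L_2},\qquad \|f\|_{L_4}\le2\|f\|_{L_2}. \tag{8}
$$

Now we arrange the composite space as
$$
H=\mathbb C^{q_1}\otimes\cdots\otimes\mathbb C^{q_t}\otimes A\otimes B. \tag{9}
$$
Here $B=\mathbb C^d$ is the last subsystem, and $A$ is a group of one or more factors with total dimension $k$. The *factors* are the subsystems, except that one subsystem other than $B$ may be split into two factors, each of dimension at least two. Thus
$$
0\le t\le N-1,\qquad q_j\le d,\qquad l:=q_1\cdots q_t=m/k .
$$
An operator which is block-positive for the subsystems is also block-positive for the factors.

On operators of several factors we use the tensor products of the scalar products (5), respectively (6), taking the Hilbert–Schmidt product on $B$ in both cases. The notation $|\cdot|$, $|\cdot|_*$ is kept, and the two norms remain dual.

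## 4. Quantizer adapted to a state

The quantizer in (4) is not unique. This freedom is used in [19] to reduce statistical errors. Here it will prevent the loss of a constant at each factor of (9).

On Hermitian $q\times q$ matrices introduce the norm
$$
a(Z)=\max\left\{\frac{|Z|_*}{q},\ \frac{\|Z\|_1}{4q}\right\},
$$
so that $a(D_x)=1$. Given a density matrix $\sigma$, put
$$
S=\sigma-\mathbb 1/q,\qquad \phi(x)=q\langle x|S|x\rangle,\qquad p(x)=q\langle x|\sigma|x\rangle=1+\phi(x).
$$
Then $\mathbb E\phi=0$ and $\eta^2:=\mathbb E\phi^2=\frac{q}{q+1}\|S\|_2^2\le1$.

*There are Hermitian matrices $D'_x$, continuous in $x$, which can replace $D_x$ in (4) and satisfy*
$$
\mathbb E\left[p\,a(D'_x)\right]\le1-\frac{\eta^2}{2000}, \tag{10}
$$
$$
\mathbb E(\operatorname{Tr}D'_xY)^2\le(1+\eta^2)|Y|^2\quad\text{for all Hermitian }Y. \tag{11}
$$

To construct them, set $s=1/500$ and
$$
M_x=\frac{q}{q+2}\left[(q+1)(SP_x+P_xS)-S-\langle x|S|x\rangle\mathbb 1\right],
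$$
$$
Z_x=\phi(x)D_x-M_x,\qquad D'_x=D_x-sZ_x .
$$
By (3), both $\mathbb E[\langle x|Y|x\rangle\phi D_x]$ and $\mathbb E[\langle x|Y|x\rangle M_x]$ are equal to
$$
\frac1{q+2}\left[YS+SY+(\operatorname{Tr}Y)S-\frac{\operatorname{Tr}YS}{q+1}\mathbb 1\right].
$$
So the entries of $Z_x$ are orthogonal to $\mathcal E$, and (4) holds with $D'_x$.

Let $f(x)=\operatorname{Tr}D_xY$. Both $f$ and $\operatorname{Tr}M_xY$ belong to $\mathcal E$. Hence $\operatorname{Tr}Z_xY$ is the orthogonal projection of $\phi f$ onto $\mathcal E^\perp$. By (8),
$$
\mathbb E(\operatorname{Tr}D'_xY)^2\le|Y|^2+s^2\,\mathbb E\phi^2f^2\le(1+12s^2\eta^2)|Y|^2 ,
$$
which gives (11).

For (10), note that $\langle x|D_x|x\rangle=q$ and $\langle x|M_x|x\rangle=2q\phi/(q+2)$. Introduce
$$
u=\frac sq\langle x|Z_x|x\rangle=\frac{sq}{q+2}\,\phi,\qquad z=\frac sq\|Z_x\|_1\ge|u| .
$$
From (7) and $|Z|_*^2\le2\|Z\|_1^2$ we get
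$$
\frac{|D'_x|_*}{q}\le\frac12+\frac{|D'_x|_*^2}{2q^2}\le1-u+z^2,\qquad
\frac{\|D'_x\|_1}{4q}\le\frac{2+z}{4}\le1-z+z^2 .
$$
Therefore $a(D'_x)\le1-u+z^2$. Furthermore,
$$
\|M_x\|_1\le\frac q{q+2}\left[2(q+1)+\sqrt q+q\right]\|S\|_2\le4q\|S\|_2\le5q\eta ,
$$
so $z\le s(2|\phi|+5\eta)$. The Cauchy–Schwarz inequality and (8) give
$$
\mathbb E\,pz^2\le\sqrt2\,(2\sqrt3+5)^2s^2\eta^2\le102s^2\eta^2 .
$$
On the other hand, $\mathbb E\,pu=sq\eta^2/(q+2)\ge s\eta^2/2$. Since $s/2-102s^2>1/2000$, inequality (10) follows.

## 5. Block-positive operators of multipartite systems

For a Hermitian operator $X$ on $A\otimes B$ define the norm
$$
\|X\|_\flat=\sup_Q\frac{|QXQ|}{\sqrt{h(d+k^2h)}},\qquad h=\operatorname{rank}Q, \tag{12}
$$
where $Q$ runs over the nonzero orthogonal projectors on $B$. The other factors of (9) are added one at a time. If $\operatorname{Tr}_1$ is the partial trace over the added factor, we put
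$$
X_Z=\operatorname{Tr}_1[(Z\otimes\mathbb 1)X],\qquad \|X\|_\flat=\sup_{a(Z)\le1}\|X_Z\|_\flat . \tag{13}
$$

*Let $\theta=1/2001$. If $W$ is block-positive for the factors of (9), then for every Hermitian $X$*
$$
|\operatorname{Tr}WX|\le2\sqrt{kd}\,\operatorname{Tr}W\left[\|X\|_\flat+k\,\|X\|_\flat^{1-\theta}\left(\frac{|X|}{kd}\right)^{\theta}\right]. \tag{14}
$$

The proof is by induction on $t$. By homogeneity and continuity we may take $\operatorname{Tr}W=1$.

### 5.1. The space $A\otimes B$

Let $x$ be the product of independent uniform unit vectors of the factors of $A$, and let $D_x$ be the tensor product of their quantizers. Define the operators on $B$
$$
W(x)=k\langle x|W|x\rangle,\qquad X(x)=\operatorname{Tr}_A[(D_x\otimes\mathbb 1)X],\qquad \omega=\operatorname{Tr}_AW=\mathbb E\,W(x).
$$
Formulas (4) and (5) give $\operatorname{Tr}WX=\mathbb E\operatorname{Tr}W(x)X(x)$ and $|X|^2=\mathbb E\operatorname{Tr}X(x)^2$.

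The vector $x$ belongs to an orthonormal product basis of $A$. Block positivity therefore implies $0\le W(x)\le k\omega$. By continuity we may assume that $\omega$ is invertible. Since $0\le\omega^{-1/2}W(x)\omega^{-1/2}\le k$, we have an inequality of Kadison's type [20],
$$
\mathbb E\operatorname{Tr}\left[W(x)\omega^{-1}W(x)\right]\le k\,\mathbb E\operatorname{Tr}W(x)=k .
$$
In an eigenbasis of $\omega$, with eigenvalues $\lambda_i$, it implies
$$
\mathbb E\sum_{i,j}\frac{|W(x)_{ij}|^2}{\min(\lambda_i,\lambda_j)}\le2k .
$$
Let $Q_\lambda$ be the projector onto the eigenvectors with $\lambda_i>\lambda$. By the Cauchy–Schwarz inequality,
$$
|\operatorname{Tr}WX|^2\le2k\,\mathbb E\sum_{i,j}\min(\lambda_i,\lambda_j)|X(x)_{ij}|^2=2k\int_0^\infty|Q_\lambda XQ_\lambda|^2\,d\lambda . \tag{15}
$$
For any projector $Q$ of rank $h\ge1$,
$$
\frac{|QXQ|^2}{h}\le d\|X\|_\flat^2+\min\left\{k^2h\|X\|_\flat^2,\ \frac{|X|^2}{h}\right\}\le d\|X\|_\flat^2+k\|X\|_\flat|X| .
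$$
Also $\int_0^\infty\operatorname{rank}Q_\lambda\,d\lambda=\operatorname{Tr}\omega=1$. With $y=|X|/(2kd)$, estimate (15) becomes
$$
|\operatorname{Tr}WX|\le\sqrt{2kd}\,\|X\|_\flat+2k\sqrt{kd}\,\|X\|_\flat^{1/2}y^{1/2}.
$$
The choice $Q=\mathbb 1$ in (12) shows that $y\le\|X\|_\flat$. Hence $\|X\|_\flat^{1/2}y^{1/2}\le\|X\|_\flat^{1-\theta}y^\theta$, and (14) holds for $t=0$.

### 5.2. Adding a factor

Let $\sigma$ be the reduced matrix of $W$ on the added factor $\mathbb C^q$. It is a density matrix, because $W$ is block-positive. Take $p$, $\eta$ and $D'_x$ from section 4.

The operator $W_x=q\langle x|W|x\rangle$ is block-positive on the remaining factors and has trace $p(x)$. By (4) for $D'_x$,
$$
\operatorname{Tr}WX=\mathbb E\operatorname{Tr}\left(W_xX_{D'_x}\right).
$$
Write $a=a(D'_x)$ and $b=|X_{D'_x}|$. Definition (13) gives $\|X_{D'_x}\|_\flat\le a\|X\|_\flat$. So the induction hypothesis yields
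$$
|\operatorname{Tr}WX|\le2\sqrt{kd}\left[\|X\|_\flat\,\mathbb E\,pa+k\|X\|_\flat^{1-\theta}(kd)^{-\theta}\,\mathbb E\,pa^{1-\theta}b^\theta\right].
$$
By (10), $\mathbb E\,pa\le1$. Expanding $X$ in an orthonormal operator basis of the remaining factors and using (11), we find $\mathbb E\,b^2\le(1+\eta^2)|X|^2$. Since $\mathbb E\,p^2=1+\eta^2$, this gives $\mathbb E\,pb\le(1+\eta^2)|X|$. By Hölder's inequality,
$$
\mathbb E\,pa^{1-\theta}b^\theta\le(\mathbb E\,pa)^{1-\theta}(\mathbb E\,pb)^\theta\le\left(1-\frac{\eta^2}{2000}\right)^{1-\theta}(1+\eta^2)^\theta|X|\le|X| .
$$
The last step uses $\theta=(1-\theta)/2000$. Inequality (14) is proved.

## 6. Random matrices

For a bounded subset $\mathcal T$ of a Euclidean space with standard Gaussian vector $\xi$, let $\operatorname{wd}\mathcal T=\mathbb E\sup_{v\in\mathcal T}\langle\xi,v\rangle$ be its width. We use four standard facts. The first three can be found in [21], and the fourth is Theorem 4.1.1 of [22].

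(i) For $u\ge0$, a 1-Lipschitz function of $\xi$ exceeds its mean by more than $u$ with probability at most $e^{-u^2/2}$. The same bound holds for the probability that $\xi$ is at distance more than $u$ from a set of Gaussian measure at least $1/2$.

(ii) A $\lambda$-Lipschitz map increases the width by a factor of at most $\lambda$ (Sudakov–Fernique).

(iii) A Hermitian $q\times q$ matrix $\Gamma$ which is standard Gaussian for the Hilbert–Schmidt product satisfies $\mathbb E\|\Gamma\|\le C\sqrt q$.

(iv) For Hermitian $r\times r$ matrices $Y_\alpha$, one has $\mathbb E\|\sum\xi_\alpha Y_\alpha\|\le\left(2\|\sum Y_\alpha^2\|\log2r\right)^{1/2}$.

On a product of $\nu$ Euclidean unit balls, the map $(v_1,\ldots,v_\nu)\mapsto v_1\otimes\cdots\otimes v_\nu$ is $\sqrt\nu$-Lipschitz. So for subsets of these balls, (ii) gives the Chevet-type bound
$$
\operatorname{wd}(\mathcal T_1\otimes\cdots\otimes\mathcal T_\nu)\le\sqrt\nu\sum_j\operatorname{wd}\mathcal T_j . \tag{16}
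$$
We also use the fact that the unit ball or sphere of a normed space of real dimension $D$ has a $1/4$-net with at most $9^D$ points.

Let $G=\sum\xi_\alpha e_\alpha$, where the $e_\alpha$ form a basis of the Hermitian operators on $H$ orthonormal for $|\cdot|$. Put
$$
\beta=\sup_\psi|(G,P_\psi)|,
$$
where $\psi$ runs over the unit product vectors of the $N$ *subsystems*. We shall show that
$$
\mathbb E\|G\|_\flat\le\Lambda l,\qquad \mathbb E\beta\le\Lambda\sqrt d,\qquad \Lambda=C_1N^{3/2}, \tag{17}
$$
with a universal $C_1\ge1$. We shall also show that an admissible map of size $r$ with $L\mathbb 1=\mathbb 1$ satisfies
$$
\mathbb E\|LG\|\le2\sqrt{n\log2r}. \tag{18}
$$

We begin with the first bound in (17) for $t=0$. In an orthonormal operator basis of $A$, the components of $G$ are $k^2$ independent $d\times d$ matrices $\Gamma_\alpha$ as in (iii). For $d\times h$ contractions $U,U'$ let
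$$
f(U,U')=\Big(\sum_\alpha\|U^\dagger\Gamma_\alpha U'\|_2^2\Big)^{1/2}.
$$
This function is 1-Lipschitz in $G$, and $\mathbb Ef^2=k^2\|U\|_2^2\|U'\|_2^2\le k^2h^2$. It is a seminorm in each of $U,U'$. Hence its supremum is at most twice its maximum over pairs from a $1/4$-net in the operator norm.

By (i), for $u\ge6$ the probability that $\sup f>2(kh+u\sqrt{dh})$ for some $h$ is at most
$$
\sum_{h\ge1}9^{4dh}e^{-u^2dh/2}\le2e^{-u^2/4}.
$$
Outside this event $\|G\|_\flat\le2(1+u)$. Thus $\mathbb E\|G\|_\flat\le C$ for $t=0$.

For general $t$ we measure widths with respect to $|\cdot|_*$. Let $\mathcal V$ consist of the Hermitian operators $V=QVQ$ on $A\otimes B$ with $|V|_*^2\le d/[h(d+k^2h)]$, for all $Q$ as in (12). This set lies in the unit ball, and $\sup_{V\in\mathcal V}\operatorname{Tr}VX=\sqrt d\,\|X\|_\flat$. We have just proved that $\operatorname{wd}\mathcal V\le C\sqrt d$.

The set $\mathcal T_j=\{Z/q_j:a(Z)\le1\}$ also lies in the unit ball, and its elements have trace norm at most 4. By (6), its Gaussian process is $Y\mapsto\sqrt{q_j/(q_j+1)}\operatorname{Tr}Y(\Gamma+\xi_0\mathbb 1)$, with an independent standard normal variable $\xi_0$. So $\operatorname{wd}\mathcal T_j\le C\sqrt d$ by (iii). Now (13) and (16) give
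$$
\mathbb E\|G\|_\flat=\frac l{\sqrt d}\operatorname{wd}(\mathcal T_1\otimes\cdots\otimes\mathcal T_t\otimes\mathcal V)\le CN^{3/2}l .
$$

For the second bound in (17) we measure widths with respect to $|\cdot|$. On each subsystem, split or not, (5) gives $|Y|\le\frac32\|Y\|_2$. By (ii) and (iii), the set $\{\pm P_{\psi_j}\}$ has width at most $C\sqrt d$. Its radius is 1 for an unsplit subsystem and at most $3/2$ for the split one. Inequality (16) gives $\mathbb E\beta\le CN^{3/2}\sqrt d$.

To prove (18), let $\chi$ be the product of independent uniform unit vectors of all factors, including $B$. On $B$ one has $\operatorname{Tr}Y^2\le d(d+1)\mathbb E\langle x|Y|x\rangle^2$. Taking the tensor product with (6), we get for all Hermitian $V$ on $H$
$$
\sum_\alpha(\operatorname{Tr}Ve_\alpha)^2=|V|_*^2\le m^2d(d+1)\,\mathbb E(\operatorname{Tr}VP_\chi)^2 .
$$
Apply this to the real and imaginary parts of the components of $X\mapsto(LX)v$, where $v\in\mathbb C^r$. The result is
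$$
\sum_\alpha(Le_\alpha)^2\le m^2d(d+1)\,\mathbb E(LP_\chi)^2 .
$$
The operator $\mathbb 1-P_\chi$ is a sum of product projectors, so $0\le LP_\chi\le\mathbb 1$. Therefore $\mathbb E(LP_\chi)^2\le\mathbb E\,LP_\chi=\mathbb 1/n$, and $\|\sum(Le_\alpha)^2\|\le m(d+1)\le2n$. Fact (iv) gives (18).

## 7. Number of maps in the criterion

We can now formulate the lower bound.

**Theorem.** *There is a universal constant $C_0$ with the following property. Let $R\ge2$ and $\varepsilon=(RN)^{-C_0}$, and suppose that $m\ge1/\varepsilon$. Let $\mathcal F$ be a family of at most $\exp(\varepsilon n^2)$ admissible maps, each of size*
$$
r\le\max\{\varepsilon n^2,\ e^{\varepsilon m}\}. \tag{19}
$$
*Then there is a strongly $R$-robust state $\rho$ such that $F(g,L)=\operatorname{Tr}L\rho$ for all $L\in\mathcal F$ and all unitary frames $g$.*

Since $n\le\varepsilon n^2$, the theorem covers all maps of size at most $n$.

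### 7.1. Choice of the factors

Put $k_0=\lceil(4224R\Lambda^2)^2\rceil$. This number is bounded by a universal power of $RN$. We can therefore fix $C_0$ so that
$$
(4\varepsilon)^{\theta/2}\le\frac1{2k_0^2}.
$$
In particular $m\ge k_0$.

Suppose that $d_j<2k_0$ for all $j<N$. We then collect these subsystems into $A$ until the product of their dimensions first reaches $k_0$. This gives $k_0\le k\le2k_0^2$.

Suppose instead that $d_j\ge2k_0$ for some $j<N$. We restrict this subsystem to a subspace of dimension $k_0\lfloor d_j/k_0\rfloor\ge d_j/2$. We split the subspace as $\mathbb C^{\lfloor d_j/k_0\rfloor}\otimes\mathbb C^{k_0}$ and take $A=\mathbb C^{k_0}$. The restricted maps are admissible.

A strongly $R$-robust state of the restricted system is strongly $R$-robust in $H$. Indeed, the local projection of a separable mixture (2) is separable. Its noise term has trace at most the original one, and the missing trace can be restored by adding separable noise.

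The restriction reduces $n$ and $m$ by a factor of at most two. From now on $n,m$ refer to the restricted system, and in both cases we write $\varepsilon$ for the former $4\varepsilon$. The bounds on $\mathcal F$ remain valid, and
$$
\varepsilon m\ge1,\qquad k\varepsilon^{\theta/2}\le1,\qquad \sqrt k\ge4224R\Lambda^2 . \tag{20}
$$

### 7.2. Normalization of the maps

As in [7], we make the maps unital. The operator $\mathbb 1$ is an interior point of the separable cone, so every $LX$ is supported on the range of $L\mathbb 1$. We restrict to this range and replace $LX$ by $(L\mathbb 1)^{-1/2}(LX)(L\mathbb 1)^{-1/2}$. Zero maps are discarded. The detected states do not change. We also add the identity map to $\mathcal F$.

Next, each map of size $r\le\varepsilon n^2$ is replaced by the maps $X\mapsto\langle v|LX|v\rangle$ of size one, where $v$ runs over a $1/4$-net of the unit sphere of $\mathbb C^r$. One has
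$$
\|LX\|\le2\max_v|\langle v|LX|v\rangle| . \tag{21}
$$
The new family $\mathcal F'$ consists of unital admissible maps of size at most $e^{\varepsilon m}$, and
$$
|\mathcal F'|\le(e^{\varepsilon n^2}+1)\,9^{2\varepsilon n^2}\le e^{7\varepsilon n^2}.
$$

### 7.3. A matrix on which all the maps are small

For $L\in\mathcal F'$, estimate (18) gives $\mathbb E\|LG\|\le3m\sqrt{\varepsilon d}$. By (17) and Markov's inequality, the closed set
$$
\mathcal A_L=\left\{Y:\ \|Y\|_\flat\le4\Lambda l,\quad \|LY\|\le12m\sqrt{\varepsilon d}\right\}
$$
has Gaussian measure at least $1/2$. By (i), the probability that $G$ is farther than $5\sqrt\varepsilon\,n$ from some $\mathcal A_L$, in the norm $|\cdot|$, is at most
$$
e^{7\varepsilon n^2}e^{-25\varepsilon n^2/2}<e^{-5}.
$$
Each of the conditions
$$
\|G\|_\flat\le4\Lambda l,\qquad \beta\le4\Lambda\sqrt d,\qquad |G|^2\ge n^2/2 \tag{22}
$$
fails with probability at most $1/4$. For the first two this follows from (17). For the third, Chebyshev's inequality gives the bound $8/n^2$. So we can fix a matrix $G$ which satisfies (22) and is within $5\sqrt\varepsilon\,n$ of every $\mathcal A_L$.

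For each $L\in\mathcal F'$ write $G=Y+X$, with $Y\in\mathcal A_L$ and $|X|\le5\sqrt\varepsilon\,n$. Then
$$
\|X\|_\flat\le8\Lambda l,\qquad \frac{|X|}{kd}\le5\sqrt\varepsilon\,l .
$$
For a unit vector $v$, the functional $X\mapsto\langle v|LX|v\rangle$ has the form $\operatorname{Tr}WX$, where $W$ is block-positive and $\operatorname{Tr}W=1$. Thus (14) and (20) give
$$
\|LX\|\le16\Lambda l\sqrt{kd}\,(1+k\varepsilon^{\theta/2})\le32\Lambda m\sqrt{d/k}.
$$
Since $\varepsilon\le1/k$, we also have $\|LY\|\le12\Lambda m\sqrt{d/k}$. Adding these bounds and using (21), we obtain
$$
\|LG\|\le T:=88\Lambda m\sqrt{d/k}\qquad\text{for all }L\in\mathcal F. \tag{23}
$$
In particular $\|G\|\le T$, because $\mathcal F$ contains the identity.

### 7.4. The undetected state

Define
$$
\rho=\frac{2T\mathbb 1-G}{\operatorname{Tr}(2T\mathbb 1-G)} .
$$
This is a density matrix, and the denominator lies between $Tn$ and $3Tn$. By (23), $L\rho\ge0$ for all $L\in\mathcal F$. So no map of the family detects $\rho$ in any frame.

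Consider the linear functional
$$
J(X)=\operatorname{Tr}X+\frac{(G,X)}{\beta}.
$$
By the definition of $\beta$, one has $0\le J(\tau)\le2$ for every separable state $\tau$. In particular $J(\mathbb 1)\le2n$. From (20) and (22),
$$
\frac{|G|^2}{\beta}\ge\frac{n^2}{8\Lambda\sqrt d}=\frac{\sqrt k}{704\Lambda^2}\,Tn\ge6RTn .
$$
Hence $J(2T\mathbb 1-G)\le4Tn+Tn-6RTn$, and
$$
J(\rho)\le-\frac{6R-5}{3}<-2(R-1).
$$
The functional $J$ is therefore negative on every mixture (2) with separable $\tau$. All these mixtures are entangled, and the theorem is proved.

Since $N\le1+\log_2m$, the condition $m\ge(2N)^{C_0}$ holds whenever $m$ exceeds a universal constant. Taking $R=2$, we obtain the lower bound in (1).

## 8. Examples of bipartite and many-qubit systems

For two subsystems with sufficiently large dimensions $d_1\le d_2$, formula (1) gives
$$
c\,d_1^2d_2^2\le\log\mathcal M\le C\,d_1^2d_2^2 ,
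$$
with no restriction on the ratio $d_2/d_1$.

Let $d_1=d_2=d$. The maps of section 2.2 then have the form $\mathrm{id}\otimes\Phi$, where $\Phi$ is a positive map of $d\times d$ matrices. So the least number of such positive maps detecting all 2-robust states is $\exp\Theta(d^4)$. This answers the first question of [7] mentioned in the introduction.

By (19), the bound $\exp(cd^4)$ also holds for positive maps from $d\times d$ matrices to matrices of any order up to $e^{cd}$. Polynomial output dimension therefore does not change the order of the exponent. This answers the second question.

For $N$ qubits one has $n=2^N$ and $m=2^{N-1}$. For all large $N$,
$$
\frac{4^N}{(2N)^{C_0}}\le\log\mathcal M\le4^N\log10 .
$$
A lower bound of the form $4^N/\operatorname{poly}(N)$ remains true when $R$ is any fixed power of $N$. In that case the family is only asked to detect states which stay entangled when all but a fraction $1/R$ of the mixture is arbitrary separable noise.

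## 9. Conclusions

The tomographic criterion of [1] uses a continuum of maps. For states with robust entanglement a finite family is enough, and we have determined how large it must be.

The argument rests on inequality (14). If two matrices have norms $\|\cdot\|_\flat$ of typical Gaussian size, and their Euclidean distance is a small fraction of the typical length $n$, then no block-positive operator of unit trace distinguishes them well. Gaussian concentration can then be used at the scale $n$. This produces the exponent $n^2$ in place of the exponent $n^{3/2}$ given by the separable ball.

The main result is the theorem of section 7, with its consequence (1). For a bounded number of subsystems, it fixes the logarithm of the number of maps up to a constant factor. For any number of subsystems, it does so up to a power of $\log n$.

The constant $C_0$ is large and was not optimized, so the result is asymptotic. It does not cover systems with small $m$, such as $\mathbb C^2\otimes\mathbb C^d$. It remains open whether the power of $N$ in (1) is necessary and whether restriction (19) can be relaxed. Criteria with auxiliary variables, as in [10, 11], need a separate study.
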